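\documentclass{amsart}
\usepackage{amssymb}

\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\op}{{\operatorname{op}}}
\newcommand{\rrad}{\mathfrak{r}}
\newcommand{\frako}{\mathfrak{o}}
\newcommand{\frakt}{\mathfrak{t}}
\renewcommand{\L}{\Lambda}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{Theorem}{Theorem}

\begin{document}

\title{Lifting syzygies over Koszul algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Green, Hartman, Marcos and Solberg proved that the minimal right
resolution of the degree zero part of a Koszul algebra is
comultiplicative, and that its structure constants determine the
minimal bimodule resolution of the algebra. We derive both theorems
from one short induction. A one-sided syzygy is lifted to a bimodule
syzygy, and a single component of the cycle condition determines the
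lift. The proof makes no use of the relations of the algebra or of the
intersection formula for the Koszul complex, and the identity
$\delta^2=0$ needs no separate verification.
\end{abstract}

\maketitle

\section*{Introduction and preliminaries}

Let $\L=kQ/I$ be a Koszul algebra, and let $(\mathbb{L},e)$ be a
minimal graded projective resolution of the right module $\L_0$. Green,
Hartman, Marcos and Solberg \cite{GHMS} found a comultiplication on the
generators of $\mathbb{L}$, and from it they obtained minimal
resolutions of the left module $\L_0$ and of the bimodule $\L$. The
purpose of this note is to give a simpler proof of their results, in
the same generality. We first fix notation, then state the results and
compare the proof with earlier ones.

Throughout, $k$ is a field, $Q$ is a finite quiver, and
$R=kQ=\amalg_{n\geq 0}R_n$ is graded by path length. The ideal $I$ is
homogeneous and contained in $\amalg_{n\geq 2}R_n$. We write $\L=R/I$ and
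\[
S=R_0=\L_0,\qquad V=R_1=\L_1,\qquad \rrad=\amalg_{n\geq 1}\L_n.
\]
A $\L$-bimodule means a right module over $\L^e=\L^\op\otimes_k\L$. A
graded projective resolution is \emph{linear} when its $n$-th term is
generated in degree $n$ for every $n$. Such a resolution is minimal for
degree reasons. A module admitting one is called \emph{linear}, and
$\L$ is \emph{Koszul} when the right module $S$ is linear.

Unadorned tensor products are taken over $S$. They are exact because
$S$ is semisimple, and concatenation of paths identifies
$R_a\otimes R_b$ with $R_{a+b}$. We may therefore identify
\begin{equation}\label{eq:tensor}
X\otimes Y=XY\subseteq R_{a+b}
\end{equation}
for all $S$-subbimodules $X\subseteq R_a$ and $Y\subseteq R_b$.
Products such as $XY$ are always formed in $R$.

Suppose that $\L$ is Koszul. Following \cite{GSZ,GHMS}, we describe
$\mathbb{L}$ by linearly independent elements
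$f^n_0,\ldots,f^n_{t_n}$ of $R_n$. These are \emph{uniform}, meaning
that $f^n_i=\frako(f^n_i)f^n_i\frakt(f^n_i)$ for vertices
$\frako(f^n_i)$ and $\frakt(f^n_i)$. Hence their $k$-linear span $W_n$
is an $S$-bimodule. The $f^0_i$ are the vertices and the $f^1_i$ are
the arrows. To say that the family $\{f^n_i\}$ \emph{defines a minimal
resolution} of the right module $S$ is to say that
\begin{equation}\label{eq:right}
W_n\subseteq W_{n-1}V\qquad\text{for all } n\geq 1,
\end{equation}
and that the sequence
\[
\cdots\to L^2\xrightarrow{e^2}L^1\xrightarrow{e^1}L^0
\xrightarrow{e^0}S\to 0,\qquad L^n=W_n\otimes\L,
\]
is exact. Here $e^0$ is the projection $\L\to S$, and for $n\geq 1$ the
map $e^n$ extends the inclusion
$W_n\subseteq W_{n-1}\otimes V\subseteq L^{n-1}$. By \eqref{eq:tensor}
we have $L^n=\amalg_i f^n_iR/\amalg_i f^n_iI$, which is the form used
in \cite{GHMS}.

Such families exist by the definition of a Koszul algebra. Indeed, once
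$e^{n-1}$ is constructed, let $W_n\subseteq W_{n-1}\otimes V$ be the
degree $n$ part of $\Ker e^{n-1}$. Since $S$ is linear,
$W_n\otimes\L\to\Ker e^{n-1}$ is a projective cover. For the $f^n_i$
take the union of bases of the spaces $uW_nv$, with $u$ and $v$
vertices.

Section~\ref{sec:comult} contains the proof of the following result,
which is \cite[Theorem 1.1]{GHMS}.

\begin{Theorem}
For $0\leq r\leq n$ and $0\leq i\leq t_n$, there is an expansion
\[
f^n_i=\sum_{p=0}^{t_r}\sum_{q=0}^{t_{n-r}}c_{pq}(n,i,r)f^r_pf^{n-r}_q
\]
with coefficients $c_{pq}(n,i,r)$ in $k$.
\end{Theorem}

The same argument yields \cite[Theorem 2.1]{GHMS}, which we read off in
Section~\ref{sec:bimod}. A bar denotes the class modulo $I$.

\begin{Theorem}
The bimodule $\L$ has a minimal projective resolution
$(\mathbb{P},\delta)$ with terms
$P^n=\amalg_{i=0}^{t_n}\L\frako(f^n_i)\otimes_k\frakt(f^n_i)\L$. The
augmentation $\delta^0$ is multiplication, and for $n\geq 1$ the
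differential sends the $i$-th generator
$\varepsilon^n_i=\frako(f^n_i)\otimes_k\frakt(f^n_i)$ to
\[
\sum_{p,j}c_{pj}(n,i,1)\overline{f^1_p}\,\varepsilon^{n-1}_j
+(-1)^n\sum_{j,q}c_{jq}(n,i,n-1)\varepsilon^{n-1}_j\,\overline{f^1_q}.
\]
\end{Theorem}

In \cite{GHMS} the first theorem is proved by an induction resting on
the intersections of right ideals studied in \cite{GSZ}. The complex
$\mathbb{P}$ is then compared with an abstract minimal resolution,
whose terms are computed from Ext groups (compare \cite{H}).

A shorter route, and the shortest we know in the literature, passes
through the bimodule Koszul complex. This complex goes back to Priddy
\cite{P} and Van den Bergh \cite[Section 3]{VdB}; see \cite{BK} for
quiver algebras. That route has four steps.
\begin{enumerate}
\item[(i)] Show that $I$ is generated by its degree two part $I_2$.
\item[(ii)] Show by induction that
$W_n=\bigcap_{a+b=n-2}R_aI_2R_b$ for $n\geq 2$.
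\item[(iii)] Use this formula to define $\delta$ and to check that
$\delta^2=0$.
\item[(iv)] Deduce the exactness of $\mathbb{P}$ from that of
$S\otimes_\L\mathbb{P}$ by a Nakayama lemma for complexes.
\end{enumerate}
For (i) and (ii) see \cite[Section 2]{BGS} or \cite[Section 2]{BM}.
For (iii) and (iv) see \cite[Section 4]{BM} and, for algebras with
several simple modules, the recent account \cite[Appendix D]{Pr}.

We borrow the idea of step (iv), reduction modulo $\rrad$ followed by
Nakayama's lemma, but apply it to each syzygy \emph{before} the next
differential has been defined. Steps (i)--(iii) can then all be
replaced by the single implication \eqref{eq:key} below, which produces
the differential and the comultiplication at once. This replacement,
which we have not seen elsewhere, is the contribution of the note. The
theorems themselves belong to the authors cited above.

The proof uses two standard facts.
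\begin{enumerate}
\item[(A)] \emph{An exact sequence $\cdots\to X^1\to X^0\to 0$ or
$0\to K\to X^m\to\cdots\to X^0\to 0$, with all $X^j$ projective, stays
exact under any additive functor.} Indeed, a surjection between
projectives splits and has projective kernel. Working from the right,
we see that the sequence is spliced from split short exact sequences.
\item[(B)] \emph{If $K$ is a non-negatively graded left $\L$-module and
$N$ is a graded submodule with $K=N+\rrad K$, then $N=K$.} Otherwise the
lowest non-zero component of $K/N$ would not be contained in
$\rrad(K/N)$.
\end{enumerate}

\section{Lifted syzygies and the comultiplicative structure}
\label{sec:comult}

This section begins with the induction on which everything rests. The
comultiplication and the left resolution of $S$ then follow. Throughout
the section, $\L$ is Koszul and $\{f^n_i\}$ defines a minimal
resolution of the right module $S$.

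Put $P^n=\L\otimes W_n\otimes\L$, and let
$\delta^0\colon P^0=\L\otimes\L\to\L$ be multiplication. Since
$W_n=\amalg_i kf^n_i$ as an $S$-bimodule, we have
\begin{equation}\label{eq:terms}
P^n\simeq\amalg_{i=0}^{t_n}\L\frako(f^n_i)\otimes_k\frakt(f^n_i)\L,
\qquad 1\otimes f^n_i\otimes 1\mapsto\varepsilon^n_i.
\end{equation}
Thus $P^n$ is projective as a bimodule, as a left module and as a right
module. It is generated by its degree $n$ part $W_n$, and
$S\otimes_\L P^n=P^n/\rrad P^n=L^n$.

For $n\geq 1$, the degree $n$ part of $P^{n-1}$ is
\[
(P^{n-1})_n=(V\otimes W_{n-1}\otimes S)\amalg(S\otimes W_{n-1}\otimes V).
\]
Using \eqref{eq:tensor}, we write its elements as pairs $(x,y)$ of
elements of $R_n$, with $x$ in $VW_{n-1}$ and $y$ in $W_{n-1}V$. The
reduction map $P^{n-1}\to L^{n-1}$ sends $(x,y)$ to $y$.

\begin{prop}\label{prop:lift}
For every $n\geq 1$ we have $W_n\subseteq VW_{n-1}$, so that
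\begin{equation}\label{eq:delta}
\delta^n(1\otimes w\otimes 1)=(w,(-1)^nw),\qquad w\in W_n,
\end{equation}
defines a bimodule map $\delta^n\colon P^n\to P^{n-1}$. Moreover,
$\Im\delta^n=\Ker\delta^{n-1}$.
\end{prop}

\begin{proof}
Fix $n\geq 1$, assume the statement for all smaller positive integers,
and put $K=\Ker\delta^{n-1}$. We claim that
\begin{equation}\label{eq:key}
(x,y)\in K_n\quad\Longrightarrow\quad y=(-1)^nx\ \text{ in } R_n.
\end{equation}
For $n=1$ this holds because $\delta^0(x,y)=x+y$. For $n\geq 2$, let
$\pi$ be the projection of
\[
(P^{n-2})_n=(\L_2\otimes W_{n-2}\otimes S)\amalg
(V\otimes W_{n-2}\otimes V)\amalg(S\otimes W_{n-2}\otimes\L_2)
\]
onto the middle summand, which is the subspace $VW_{n-2}V$ of $R_n$.
For $a$ in $V$ and $w$ in $W_{n-1}$, formula \eqref{eq:delta} for
$\delta^{n-1}$ gives
\begin{align*}
\pi\delta^{n-1}(aw,0)&=\pi\bigl(a\cdot(w,(-1)^{n-1}w)\bigr)=(-1)^{n-1}aw,\\
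\pi\delta^{n-1}(0,wa)&=\pi\bigl((w,(-1)^{n-1}w)\cdot a\bigr)=wa.
\end{align*}
By linearity $\pi\delta^{n-1}(x,y)=(-1)^{n-1}x+y$, and \eqref{eq:key}
follows.

By induction, the sequence of left modules
$0\to K\to P^{n-1}\to\cdots\to P^0\to\L\to 0$ is exact. By (A) it stays
exact under $S\otimes_\L-$, and this functor turns $\delta^m$ into
$(-1)^me^m$ for $m<n$. Hence reduction induces an isomorphism of graded
modules
\begin{equation}\label{eq:reduce}
K/\rrad K\xrightarrow{\ \sim\ }\Ker e^{n-1}=\Im e^n.
\end{equation}

Let $w$ be in $W_n$. By \eqref{eq:reduce}, the element $(-1)^nw$ of
$\Im e^n$ lifts to an element $(x,(-1)^nw)$ of $K_n$, and
\eqref{eq:key} forces $x=w$. Therefore $W_n\subseteq VW_{n-1}$, the map
$\delta^n$ is defined, and $\Im\delta^n\subseteq K$. Finally,
$\Im\delta^n$ reduces onto $\Im e^n$, so that $K=\Im\delta^n+\rrad K$ by
\eqref{eq:reduce}. Now (B) gives $K=\Im\delta^n$.
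\end{proof}

In the proof of \eqref{eq:key}, two arrows are multiplied in $\L$ only
in the summands that $\pi$ discards. This is why no information about
the relations is needed.

The comultiplication is a formal consequence of having the inclusion
\eqref{eq:right} on both sides.

\begin{thm}\label{thm:comult}
We have $W_n\subseteq W_rW_{n-r}$ whenever $0\leq r\leq n$.
Equivalently, each $f^n_i$ has an expansion
\[
f^n_i=\sum_{p=0}^{t_r}\sum_{q=0}^{t_{n-r}}c_{pq}(n,i,r)f^r_pf^{n-r}_q
\]
with coefficients $c_{pq}(n,i,r)$ in $k$.
\end{thm}

\begin{proof}
Iterating \eqref{eq:right} gives $W_n\subseteq W_rR_{n-r}$, and
iterating the inclusion in Proposition~\ref{prop:lift} gives
$W_n\subseteq R_rW_{n-r}$. Choose a right $S$-linear projection
$\sigma$ of $R_r$ onto $W_r$. The endomorphism $\sigma\otimes 1$ of
$R_n=R_r\otimes R_{n-r}$ is the identity on $W_rR_{n-r}$, and it maps
$R_rW_{n-r}$ into $W_rW_{n-r}$. Hence
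$W_n=(\sigma\otimes 1)(W_n)\subseteq W_rW_{n-r}$.
\end{proof}

Reducing on the other side recovers the comparison of left and right
resolutions in \cite[Proposition 1.4]{GHMS}.

\begin{prop}\label{prop:left}
The family $\{f^n_i\}$ also defines a minimal resolution of the left
module $S$. If $\{g^n_i\}_{i=0}^{s_n}$ is any family defining a minimal
resolution of this left module, then the $g^n_i$ form a basis of $W_n$
for every $n$. In particular $s_n=t_n$.
\end{prop}

\begin{proof}
By Proposition~\ref{prop:lift} and (A), the complex
$\mathbb{P}\otimes_\L S$ is a resolution of the left module $S$. Its
terms are $\L\otimes W_n=\amalg_i Rf^n_i/\amalg_i If^n_i$, and by
\eqref{eq:delta} its differentials extend the inclusions
$W_n\subseteq V\otimes W_{n-1}$. This proves the first statement.

For any family defining a minimal left resolution and any $n\geq 1$,
the span of the $g^n_i$ is the degree $n$ part of the kernel of the
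$(n-1)$-st differential. That differential depends only on the spans
in degrees below $n$, so the second statement follows by induction.
\end{proof}

\section{The bimodule resolution in coordinates}\label{sec:bimod}

It remains to express Proposition~\ref{prop:lift} in the bases
$\{f^n_i\}$. We then deduce the characterization of Koszul algebras by
their bimodule resolutions.

\begin{thm}\label{thm:bimod}
Suppose that $\L$ is Koszul and that $\{f^n_i\}$ defines a minimal
resolution of the right module $\L_0$. Choose any coefficients
$c_{pq}(n,i,r)$ as in Theorem~\ref{thm:comult}. Then the bimodules
\[
P^n=\amalg_{i=0}^{t_n}\L\frako(f^n_i)\otimes_k\frakt(f^n_i)\L,
\]
the multiplication map $\delta^0\colon P^0\to\L$, and the maps given for
$n\geq 1$ by
\[
\delta^n(\varepsilon^n_i)=\sum_{j=0}^{t_{n-1}}\Bigl(
\sum_{p=0}^{t_1}c_{pj}(n,i,1)\overline{f^1_p}\,\varepsilon^{n-1}_j
+(-1)^n\sum_{q=0}^{t_1}c_{jq}(n,i,n-1)\varepsilon^{n-1}_j\,
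\overline{f^1_q}\Bigr)
\]
form a linear, and hence minimal, projective resolution of $\L$ over
$\L^e$.
\end{thm}

\begin{proof}
By Proposition~\ref{prop:lift}, the maps \eqref{eq:delta} make
$\mathbb{P}$ a projective resolution of $\L$, and $P^n$ is generated in
degree $n$. Under \eqref{eq:terms} we have
$\delta^n(\varepsilon^n_i)=(f^n_i,(-1)^nf^n_i)$. Expand the first entry
by Theorem~\ref{thm:comult} with $r=1$, and the second with $r=n-1$.
Since
\[
(f^1_pf^{n-1}_j,0)=\overline{f^1_p}\,\varepsilon^{n-1}_j
\qquad\text{and}\qquad
(0,f^{n-1}_jf^1_q)=\varepsilon^{n-1}_j\,\overline{f^1_q},
\]
the result is the stated formula.
\end{proof}

The last statement is attributed in \cite{GHMS} to Green and Zacharia.

\begin{cor}
The graded algebra $\L=kQ/I$ is Koszul precisely when it is linear as a
right $\L^e$-module.
\end{cor}

\begin{proof}
One implication is contained in Theorem~\ref{thm:bimod}. For the other,
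let $\mathbb{F}$ be a linear projective bimodule resolution of $\L$. Its
terms are projective as left modules, so $S\otimes_\L\mathbb{F}$ is a
resolution of the right module $S$ by (A). The module $S\otimes_\L F^n$
is generated in degree $n$. It is projective because
$S\otimes_\L(\L\otimes_k\L)=S\otimes_k\L$ is a free right module. Thus
$S$ is linear.
\end{proof}

\end{document}
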